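\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\makeatletter\def\blfootnote{\xdef\@thefnmark{}\@footnotetext}\makeatother

\title{\bf The Gray code and normality measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\blfootnote{{\bf MSC 2020:} Primary 68R15; Secondary 11K45, 11K16}
\blfootnote{{\bf keywords:} normality measure, pseudorandom sequence, Gray code, perfect necklace}

\begin{abstract}
The normality measure $\mathcal{N}$ of Mauduit and S\'ark\"ozy records how evenly short patterns occur in the initial segments of a finite binary sequence. Using Levin's theorem on normal numbers of low discrepancy, Aistleitner showed that some sequence of length $N$ has normality measure $\mathcal{O}((\log N)^2)$. We give a short, self-contained proof of the stronger estimate
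$$
\min_{E_N \in \{0,1\}^N} \mathcal{N}(E_N) < 2 \log_2 N, \qquad N \geq 2.
$$
Up to a constant factor this matches the lower bound of Alon, Kohayakawa, Mauduit, Moreira and R\"odl. The sequence is a known variant of Levin's, and the proof uses only three elementary properties of the Gray code map $n \mapsto n \oplus \lfloor n/2 \rfloor$.
\end{abstract}

\section{Introduction and statement of results}

For a sequence $E_N=(e_1,\dots,e_N)\in\{0,1\}^N$ and a pattern $X\in\{0,1\}^k$, let
$$
T(E_N,M,X)=\#\{t:~0\le t<M,~(e_{t+1},\dots,e_{t+k})=X\}
$$
be the number of copies of $X$ that begin in one of the first $M$ positions. For a random sequence one expects $M/2^k$ copies. Mauduit and S\'ark\"ozy~\cite{ms} proposed the largest deviation from this value,
$$
\mathcal{N}(E_N)=\max_{1\le k\le\log_2N}~\max_{X\in\{0,1\}^k}~\max_{1\le M\le N+1-k}
\left|T(E_N,M,X)-\frac{M}{2^k}\right|,
$$
as a test of pseudorandomness, and called it the \emph{normality measure}.

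Alon, Kohayakawa, Mauduit, Moreira and R\"odl showed that $\mathcal{N}(E_N)$ is typically of order $\sqrt N$~\cite{typ}. For the minimum they obtained in~\cite{min} the estimates
\begin{equation}\label{alon}
\left(\frac12+o(1)\right)\log_2N\le\min_{E_N\in\{0,1\}^N}\mathcal{N}(E_N)\le 3N^{1/3}(\log N)^{2/3}
\end{equation}
for large $N$, and they expected the minimum to exceed a fixed positive power of $N$. Aistleitner~\cite{ais} refuted this by proving that
\begin{equation}\label{aist}
\min_{E_N\in\{0,1\}^N}\mathcal{N}(E_N)\le c(\log N)^2
\end{equation}
for a constant $c$ and all large $N$. His argument is a brief reduction to a theorem of Levin~\cite{levin}, which contains the main difficulty. Here we give a direct proof of~\eqref{aist} that relies on no earlier result. It also saves a logarithm.

\begin{theorem}\label{th1}
For every $N\ge2$,
$$
\min_{E_N\in\{0,1\}^N}\mathcal{N}(E_N)<2\log_2N.
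$$
\end{theorem}

With the lower bound in~\eqref{alon}, this shows that the minimum has the exact order $\log N$. We have not found this conclusion in the literature. Section~\ref{sec2} recalls the approach through normal numbers, defines the sequence, and states the one lemma we need. The proofs are in Section~\ref{sec3}.

\section{Normal numbers and the Gray code}\label{sec2}

A pattern occurs after the first $t$ binary digits of a real number $z$ precisely when the fractional part of $2^tz$ lies in a corresponding dyadic interval. Pattern counts are therefore controlled by the discrepancy of these fractional parts. Levin~\cite{levin} constructed a normal number for which the first $N$ of them have discrepancy $\mathcal{O}((\log N)^2/N)$, and this gives~\eqref{aist}. Becher and Carton~\cite{bc} recast and generalized his construction in terms of \emph{nested perfect necklaces}, and Hofer and Larcher~\cite{hl2} extended it further.

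These proofs have three stages. First, certain families of submatrices of a Pascal matrix are shown to be invertible modulo $2$. Next, patterns are counted by solving linear systems in the digits of two consecutive integers. Finally, necklaces of increasing order are concatenated, and the discrepancy is estimated by cutting an initial segment into $\mathcal{O}(\log N)$ pieces, each with error $\mathcal{O}(\log N)$. For Levin's number the resulting discrepancy bound is sharp~\cite{hl1}.

We replace the first two stages by an injectivity argument for the iterates of a single map. The third stage is not needed: we sort the starting positions into $\mathcal{O}(\log N)$ residue classes, and in each class the count is correct up to rounding.

\medskip

Write $x_0,x_1,\dots$ for the binary digits of an integer $x=\sum_j x_j2^j\ge0$, and $\oplus$ for digitwise addition modulo $2$. Under $\oplus$ the nonnegative integers form a vector space over $\mathbb{F}_2$, on which the shift $Sx=\lfloor x/2\rfloor$ is linear. The \emph{Gray code map} is the linear map $G=I+S$, that is,
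$$
Gx=x\oplus\lfloor x/2\rfloor .
$$
Let $w_s(x)$ be the binary word of length $s$ that lists the parities along the orbit of $x$:
$$
w_s(x)=(x,\,Gx,\,G^2x,\,\dots,\,G^{s-1}x)\bmod 2 .
$$
For $m\in\{1,2,4,8,\dots\}$, our sequence is the concatenation
\begin{equation}\label{seq}
e_1e_2e_3\cdots=w_m(0)\,w_m(1)\,w_m(2)\cdots .
\end{equation}
For example, when $m=4$ it begins
$$
0000~1111~0101~1010~0011~1100~0110~1001~0001~\cdots,
$$
where the block $w_4(4)=0011$ comes from the orbit $4,6,5,7$.

\begin{lemma}\label{lemma1}
Let $m$ be a power of two, and let $k,i,q$ be integers with $1\le k\le m$, $0\le i<m$ and $0\le q<2^{m-k}$. As $n$ runs through the interval $q2^k\le n<(q+1)2^k$, the subword
$$
W_i(n)=(e_{mn+i+1},\dots,e_{mn+i+k})
$$
of~\eqref{seq} takes each value in $\{0,1\}^k$ exactly once.
\end{lemma}

The sequence itself is not new. The parity of $G^in$ is $\sum_j\binom{i}{j}n_j \bmod 2$, whereas Levin uses the coefficients $\binom{i+j}{j}$. The first $m2^m$ terms of~\eqref{seq} form one of the affine necklaces of Becher and Carton. Lemma~\ref{lemma1} amounts to a special case of their result that affine necklaces are nested perfect~\cite[Proposition~7]{bc}, which extends~\cite[Lemma~5]{levin}. From those proofs we also borrow the observation that the low digits of $n+1$ determine the low digits of $n$. Our contribution is the proof of the lemma by iterating $G$, and the direct passage from the lemma to Theorem~\ref{th1}.

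\section{Proof of Theorem~\ref{th1}}\label{sec3}

We first deduce the theorem from the lemma. Given $N\ge2$, let $m$ be the least power of two with $m\ge\log_2N$. Then $N\le2^m$ and $m<2\log_2N$. Let $E_N$ consist of the first $N$ terms of~\eqref{seq}, and fix $k$, $X$ and $M$ as in the definition of $\mathcal{N}(E_N)$. In particular, $k\le m$ and $M\le 2^m$.

For $0\le i<m$, write the integers $t\in[0,M)$ with $t\equiv i\pmod m$ as $t=mn+i$, where $0\le n<M_i$. Let $T_i$ be the number of these $n$ with $W_i(n)=X$. Since $M_i\le2^m$, the range $0\le n<M_i$ contains $\lfloor M_i/2^k\rfloor$ of the intervals in Lemma~\ref{lemma1} and is covered by $\lceil M_i/2^k\rceil$ of them. Thus $\lfloor M_i/2^k\rfloor\le T_i\le\lceil M_i/2^k\rceil$, and
$$
\left|T(E_N,M,X)-\frac{M}{2^k}\right|\le\sum_{i=0}^{m-1}\left|T_i-\frac{M_i}{2^k}\right|<m<2\log_2N,
$$
as required.

\begin{proof}[Proof of Lemma~\ref{lemma1}]
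We use three properties of $G$.
\begin{itemize}
\item[(a)] \emph{$w_s(x)=w_s(y)$ if and only if $x\equiv y\pmod{2^s}$.} Indeed, the parity of $G^jx=(I+S)^jx$ is $x_j$ plus a fixed linear combination of $x_0,\dots,x_{j-1}$. So $w_s(x)$ and $(x_0,\dots,x_{s-1})$ determine each other.
\item[(b)] \emph{If $0<x<2^k$, then $0<Gx<2^k$.} Indeed, $G$ keeps the leading digit $1$ in its place.
\item[(c)] \emph{If $0\le x<2^m$, then $G^mx=x$.} Indeed, repeated squaring over $\mathbb{F}_2$ gives $G^m=I+S^m$, and $S^mx=0$.
\end{itemize}

There are $2^k$ values of $n$ and $2^k$ words, so it suffices to prove injectivity. Suppose that $n$ and $n'$ lie in the given interval and that $W_i(n)=W_i(n')$. We claim that
\begin{equation}\label{claim}
w_k(G^in)=w_k(G^in').
\end{equation}
If $i+k\le m$, the two sides are just $W_i(n)$ and $W_i(n')$. Otherwise put $s=i+k-m$, so that $1\le s<m$. By~\eqref{seq} and by (c), respectively,
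$$
W_i(n)=w_{m-i}(G^in)\,w_s(n+1)
\qquad\text{and}\qquad
w_k(G^in)=w_{m-i}(G^in)\,w_s(n),
$$
and likewise for $n'$. Our assumption says that $w_{m-i}(G^in)=w_{m-i}(G^in')$ and $w_s(n+1)=w_s(n'+1)$. By (a), the second equality gives $n\equiv n'\pmod{2^s}$, and hence $w_s(n)=w_s(n')$. This proves~\eqref{claim}.

By~\eqref{claim} and (a), the integer $G^i(n\oplus n')=G^in\oplus G^in'$ is divisible by $2^k$. On the other hand $n\oplus n'<2^k$, because $\lfloor n/2^k\rfloor=\lfloor n'/2^k\rfloor=q$. If $n\ne n'$, then applying (b) $i$ times gives $0<G^i(n\oplus n')<2^k$, a contradiction. Hence $n=n'$.
\end{proof}

\end{document}
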